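\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sts}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\pil}{\pi^{\mathrm{left}}}
\newcommand{\pir}{\pi^{\mathrm{right}}}
\DeclareMathOperator{\Li}{Li}

\title{Toppling with an extra chip, one side at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and B\'enyi (arXiv:2104.13654) determined the outcomes of toppling a
permutation with an extra labeled chip, and showed that the number of
configurations with a given outcome, sorted or not, is half of a
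poly-Bernoulli number of type B. We give a short, self-contained proof.
Toppling on one side at a time shows that the outcome is produced by a greedy
rule. Inverting this rule describes all configurations with a given outcome,
and a single inclusion-exclusion counts them. The formulas of Ayyer and
B\'enyi for a prescribed extra chip, and their characterizations of
toppleability, follow from the same description.
\end{abstract}

\maketitle

\section{Introduction}

In labeled chip-firing on the line, two chips on a common site topple by
moving one step apart, the smaller to the left and the larger to the right.
Hopkins--McConville--Propp~\cite{HMP} proved that this sorts any even number
of chips started at the origin. Ayyer--Hathcock--Tetali~\cite{AHT} started
instead from a row of chips with one more chip on the middle site, and found
which rows get sorted. Ayyer and B\'enyi~\cite{AB} allowed the extra chip to
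sit anywhere. They identified all possible outcomes and counted the
configurations leading to each one by poly-Bernoulli numbers.

The proofs in \cite{AHT,AB} group the topplings into passes which spread out
in both directions. In \cite{AB}, the sorted outcome is treated first, by
bounding the position of every chip after every pass through nested
inductions and then examining the last pass separately. The enumeration uses
a theorem of Launois~\cite{Launois} on Vesztergombi permutations and, when
the extra chip is prescribed, a bijection with Callan permutations. A further
bijection reduces an arbitrary outcome to the sorted one.

We reprove the main theorems of \cite{AB} without these steps. If every pass
runs only to the left, then it picks out the smallest of a known set of chips
and brings in exactly one new chip, known in advance. This gives a greedy
formula for the left part of the outcome, and reflection gives one for the
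right part. The two formulas can be inverted directly, for all outcomes at
once. No result of \cite{AHT,AB} is assumed.

Several ingredients have appeared before. A single left pass is used in
\cite[Proposition 4.6]{AB} to obtain a recurrence, and the idea that records
are the only chips with any freedom underlies \cite[Lemma 2.11]{AB}. The
permutations that we end up counting are, after relabeling, those of
Vesztergombi~\cite{Ves}. Their number is well known \cite{Launois,BH}, and
Sj\"ostrand~\cite{Sjo} also found it by inclusion-exclusion; we include a
proof because it takes one paragraph. What is new here is the use of left
passes throughout, and the resulting proof of Theorem~\ref{thm:structure}.

The article is organized as follows. Section~\ref{sec:model} sets up the
model and states the theorems, and Section~\ref{sec:pb} contains two counting
lemmas. Arbitrary outcomes are treated in Section~\ref{sec:resultant}, and
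the sorted outcome is deduced in Section~\ref{sec:toppleable}. Statement
numbers in \cite{AB} refer to the arXiv version.

\section{The toppling model}
\label{sec:model}

Write $[n]=\{1,\dots,n\}$, and let $S_n$ be the set of permutations of $[n]$.
Throughout, we fix $1\le p\le n$ and put
\[
q=n+1-p .
\]
A configuration in $\mathcal S(n,p)$ is a placement of chips labeled
$1,\dots,n+1$ on $\mathbb Z$, with two chips on site $p$ and one on every
other site of $[n]$. For instance, $(5,(2,3),1,4)\in\mathcal S(4,2)$. A
\emph{toppling} at a site $x$ takes two chips $\alpha<\beta$ from $x$ and
moves $\alpha$ to $x-1$ and $\beta$ to $x+1$. Topplings are performed, in any
order, as long as some site holds at least two chips.

\begin{proposition}[{\cite[Proposition 2.1]{AHT}, \cite[Proposition 2.1]{AB}}]
\label{prop:determ}
Starting from $C\in\mathcal S(n,p)$, the process stops, and the final
configuration does not depend on the choices made. It has one chip on each of
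the sites $0,\dots,n+1$ other than $q$.
\end{proposition}

Reading the final configuration from left to right gives some
$\pi\in S_{n+1}$. We say that $C$ \emph{topples to} $\pi$ and that $\pi$ is
\emph{$p$-resultant}. If $\pi$ is the identity, $C$ is
\emph{$p$-toppleable}. We write $\pil$ for the first $q$ entries of $\pi$ and
$\pir$ for the last $p$. A \emph{left-to-right maximum} of a word is an entry
larger than all entries before it, and a \emph{right-to-left minimum} is an
entry smaller than all entries after it.

The \emph{poly-Bernoulli numbers} of types B and C \cite{Kaneko,AK} are
defined for $i,j\ge0$ by
\begin{equation}
\label{eq:gf}
\sum_{i\ge0}B_{i,j}\frac{x^i}{i!}=\frac{\Li_{-j}(1-e^{-x})}{1-e^{-x}},
\qquad
\sum_{i\ge0}C_{i,j}\frac{x^i}{i!}=\frac{\Li_{-j}(1-e^{-x})}{e^{x}-1},
\end{equation}
where $\Li_{-j}(z)=\sum_{m\ge1}m^jz^m$. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 2.4, 2.10 and 2.12]{AB}}]
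\label{thm:main}
A permutation $\pi\in S_{n+1}$ is $p$-resultant if and only if $\pil\in S_q$.
In that case, if $\pil$ has $i$ left-to-right maxima and $\pir$ has $j$
right-to-left minima, then exactly $B_{i,j}/2$ configurations in
$\mathcal S(n,p)$ topple to $\pi$. In particular, there are $B_{n-p+1,p}/2$
$p$-toppleable configurations.
\end{theorem}

Next we prescribe the extra chip. For $\sigma\in S_n$ and $r\in[n+1]$, the
configuration $\sigma^{(r,p)}$ is formed by increasing the entries of
$\sigma$ that are at least $r$ by one, laying the result on the sites
$1,\dots,n$, and adding chip $r$ to site $p$. Let $N_\pi(r,p)$ be the number
of $\sigma$ for which $\sigma^{(r,p)}$ topples to $\pi$, and let
$\mathcal T_n^{(r,p)}$ be the set of $\sigma$ for which it topples to the
identity. We let $\Delta$ be the forward difference in the first index, so
that
\[
\Delta^mB_{i,j}=\sum_{t=0}^m(-1)^t\binom mtB_{i+m-t,j}.
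\]

\begin{theorem}[{\cite[Theorems 2.6, 2.13 and 2.14]{AB}}]
\label{thm:marked}
Let $\pi$ be $p$-resultant, with $i$ and $j$ as in Theorem~\ref{thm:main}.
Then $N_\pi(r,p)>0$ if and only if one of the two cases below occurs for some
$s$, and
\[
N_\pi(r,p)=
\begin{cases}
\Delta^{s-1}B_{i-s,j} &
\text{if $r$ is the $s$th smallest left-to-right maximum of $\pil$},\\
\Delta^{s-1}B_{j-s,i} &
\text{if $r$ is the $s$th largest right-to-left minimum of $\pir$}.
\end{cases}
\]
In particular, $|\mathcal T_n^{(r,p)}|=\Delta^{r-1}B_{n-p+1-r,p}$ for
$1\le r\le n-p+1$.
\end{theorem}

For the last statement, let $C^{-1}(c)$ be the site of chip $c$ in a
configuration $C$.

\begin{theorem}[{\cite[Theorems 4.2 and 2.8]{AB}}]
\label{thm:toppleable}
A configuration $C\in\mathcal S(n,p)$ is $p$-toppleable if and only if
\begin{equation}
\label{eq:config}
p+c-n-1\le C^{-1}(c)\le p+c-1\qquad\text{for all }c\in[n+1].
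\end{equation}
A permutation $\sigma\in S_n$ lies in $\mathcal T_n^{(r,p)}$ for every
$r\in[n+1]$ if and only if
\begin{equation}
\label{eq:perm}
p+c-n\le\sigma^{-1}_c\le p+c-1\qquad\text{for all }c\in[n],
\end{equation}
and there are $C_{n-p,p}$ such permutations.
\end{theorem}

The last number is written $C_{p,n-p}$ in \cite{AB}, in agreement with the
table given there, which is the transpose of the array defined by
\eqref{eq:gf}.

Proposition~\ref{prop:determ} and Theorems~\ref{thm:main}
and~\ref{thm:marked} are proved in Section~\ref{sec:resultant}, and
Theorem~\ref{thm:toppleable} in Section~\ref{sec:toppleable}.

\section{Poly-Bernoulli numbers}
\label{sec:pb}

Let $\sts im$ be the number of partitions of $[i]$ into $m$ blocks. The first
series in \eqref{eq:gf} equals $\sum_{m\ge0}(m+1)^j(1-e^{-x})^m$. The
standard expansion $(e^x-1)^m=m!\sum_i\sts im x^i/i!$ therefore gives
\begin{equation}
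\label{eq:B}
B_{i,j}=\sum_{m=0}^i(-1)^{i-m}\sts im(m+1)^j\,m! .
\end{equation}
The second series is $e^{-x}$ times the first, so $C_{i,j}=\Delta^iB_{0,j}$.

\begin{definition}
A permutation $\tau$ of a finite set of nonzero integers is \emph{inward} if
$\tau(k)\le k$ for all positive $k$ and $\tau(k)\ge k$ for all negative $k$.
\end{definition}

This notion depends only on the order and the signs of the elements. So, for
counting, we may take the set to be
\[
I(i,j)=\{-j,\dots,-1\}\cup\{1,\dots,i\}.
\]

\begin{lemma}
\label{lem:count}
For $i,j\ge0$, the set $I(i,j)$ has $B_{i,j}$ inward permutations.
\end{lemma}

\begin{proof}
Among the permutations with $\tau(k)\ge k$ for all $k<0$, we apply
inclusion-exclusion to the forbidden events $\tau(k)=l$, where
$1\le k<l\le i$. Several such events can hold together only if their arcs
$k\to l$ form disjoint increasing paths. Sets of $i-m$ arcs of this kind
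correspond to partitions of $[i]$ into $m$ blocks, by joining consecutive
elements of each block. Fix one such set. It leaves $m$ positive arguments
and $m$ positive values free. Now choose $\tau(-1),\dots,\tau(-j)$ in turn.
The candidates for $\tau(-t)$ are $-t,\dots,-1$ and the $m$ free positive
values, and $t-1$ of these have already been chosen. So there are $m+1$
choices each time. The $m$ remaining arguments can then be assigned in $m!$
ways, and we obtain \eqref{eq:B}.
\end{proof}

\begin{lemma}
\label{lem:count-marked}
For $1\le s\le i$ and $j\ge1$, the number of inward permutations of $I(i,j)$
with $\tau(s)=1$ is $\Delta^{s-1}B_{i-s,j}$, and this number is positive.
\end{lemma}

\begin{proof}
Delete the argument $s$ and the value $1$, and lower the arguments above $s$
and the values above $1$ by one. The condition $\tau(k)\le k$ becomes strict
for $0<k<s$, and the other conditions keep their form. So we are counting the
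inward permutations of $I(i-1,j)$ that fix none of $1,\dots,s-1$. Those that
fix $t$ given positive elements are the inward permutations of the remaining
elements, and there are $B_{i-1-t,j}$ of them by Lemma~\ref{lem:count}.
Inclusion-exclusion gives
\[
\sum_{t=0}^{s-1}(-1)^t\binom{s-1}tB_{i-1-t,j}=\Delta^{s-1}B_{i-s,j}.
\]
For positivity, take the identity if $s=1$, and the cycle
$s\mapsto1\mapsto-1\mapsto s$ if $s>1$.
\end{proof}

\section{Resultant permutations}
\label{sec:resultant}

We index both the initial and the final configuration by $I=I(q,p)$. An
\emph{arrangement} is an ordering
\[
w=(w_{-p},\dots,w_{-1},w_1,\dots,w_q)
\]
of $[n+1]$. It determines the configuration $C(w)\in\mathcal S(n,p)$ which,
for $k>0$, has $w_k$ on site $p+k-1$ and $w_{-k}$ on site $p-k+1$. The chips
on site $p$ are $w_{-1}$ and $w_1$, so every configuration comes from exactly
two arrangements. In a permutation $\pi\in S_{n+1}$ we number the last $p$
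entries from the right end:
\[
\pi=(\pi_1,\dots,\pi_q,\pi_{-p},\dots,\pi_{-1}).
\]
For $k>0$, put
\[
W_k=\{w_l: l\in I,\ l\le k\},\qquad W_{-k}=\{w_l: l\in I,\ l\ge-k\}.
\]

\begin{lemma}
\label{lem:pass}
Some sequence of topplings takes $C(w)$ to a configuration with one chip on
each of the sites $0,\dots,n+1$ other than $q$, whose first $q$ chips are
given by
\begin{equation}
\label{eq:left}
\pi_k=\min\bigl(W_k\setminus\{\pi_1,\dots,\pi_{k-1}\}\bigr),
\qquad 1\le k\le q.
\end{equation}
\end{lemma}

\begin{proof}
Define $\pi_1,\dots,\pi_q$ by \eqref{eq:left}. We show that for
$k=1,\dots,q$ we can reach a configuration in which
\begin{itemize}
\item $\pi_1,\dots,\pi_{k-1}$ lie on the sites $0,\dots,k-2$, and site $k-1$
is empty;
\item the other $p+1$ chips of $W_k$ lie on the sites $k,\dots,k+p-1$, with
two on the last of these and one on each of the others;
\item $w_{k+1},\dots,w_q$ have not moved.
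\end{itemize}
For $k=1$ this is $C(w)$. From the $k$th configuration, perform a \emph{left
pass}: topple the sites $k+p-1,k+p-2,\dots,k$ in this order. Each toppling
carries the smallest chip met so far one step to the left, and drops the
other chip one step to the right. So the least of the $p+1$ chips, which is
$\pi_k$, lands on site $k-1$. Site $k$ is emptied, and the other $p$ chips
land on $k+1,\dots,k+p$, one on each. If $k<q$, then site $k+p$ also holds
$w_{k+1}$, and we have the next configuration. If $k=q$, then $k+p=n+1$ and
we are done.
\end{proof}

That the order of topplings is irrelevant follows from the usual exchange
argument for chip-firing \cite{BLS}, together with a form of the invariant
used in \cite[Proposition 2.1]{AHT}.

\begin{proof}[Proof of Proposition~\ref{prop:determ}]
At all times, every interval $J$ of sites holds at most $|J|+1$ chips. This
is true initially. A toppling at $x$ can increase the number of chips in $J$
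only if $x$ is outside $J$ and adjacent to it, and then only by one. Just
before such a toppling, $J\cup\{x\}$ held at most $|J|+2$ chips and $x$ held
at least two, so $J$ held at most $|J|$. This proves the claim. Hence no site
ever holds three chips, and two sites that are both ready to topple are not
adjacent. A toppling is thus determined by its site, and any two available
topplings commute.

Suppose that some sequence of $m$ topplings ends the process, and that site
$x$ is ready to topple now. Then $x$ occurs in the sequence and stays ready
until its first occurrence, which can therefore be commuted to the front. So
after toppling $x$, the same final configuration can be reached in $m-1$
steps. By induction on $m$, every order of topplings stops at that
configuration. Lemma~\ref{lem:pass} supplies a sequence to start from.
\end{proof}

The \emph{reflection} which sends site $x$ to $n+1-x$ and label $c$ to
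$n+2-c$ commutes with toppling. It interchanges $p$ and $q$, and negates the
indices of $w$ and of $\pi$. Applying Lemma~\ref{lem:pass} to the reflected
configuration, we see that the outcome of $C(w)$ also satisfies
\begin{equation}
\label{eq:right}
\pi_{-k}=\max\bigl(W_{-k}\setminus\{\pi_{-1},\dots,\pi_{-(k-1)}\}\bigr),
\qquad 1\le k\le p.
\end{equation}
These recursions determine every entry of the outcome. Thus $C(w)$ topples to
$\pi$ if and only if \eqref{eq:left} and \eqref{eq:right} hold.

We now solve them for $w$. Let $R(\pi)\subseteq I$ consist of the indices of
the left-to-right maxima of $\pil$ and of the right-to-left minima of $\pir$.
Note that $\pm1\in R(\pi)$.

\begin{theorem}
\label{thm:structure}
Let $w$ be an arrangement, let $\pi\in S_{n+1}$, and let $\tau$ be the
permutation of $I$ defined by $w_{\tau(k)}=\pi_k$. Then $C(w)$ topples to
$\pi$ if and only if
\begin{enumerate}
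\item $\pil\in S_q$, and
\item $\tau$ is inward and fixes every index outside $R(\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Reflection preserves (1), and interchanges the positive and negative indices
in (2). So it suffices to show that \eqref{eq:left} is equivalent to (1)
together with the conditions that (2) imposes on positive indices.

Assume \eqref{eq:left}. For $1\le l\le k$, the chip $\pi_l$ is the least of
$p+1$ chips of $W_l\subseteq W_k$, so it is not among the $p$ largest chips
of $W_k$. Since $|W_k|=p+k$, it follows that
\begin{equation}
\label{eq:smallest}
\{\pi_1,\dots,\pi_k\}\text{ is the set of the $k$ smallest chips of }W_k .
\end{equation}
The case $k=q$ is (1), and $\pi_k\in W_k$ says that $\tau(k)\le k$. If
$k\notin R(\pi)$, then $\pi_k$ is smaller than one of
$\pi_1,\dots,\pi_{k-1}$. By \eqref{eq:smallest} for $k-1$, it cannot lie in
$W_{k-1}$, so $\tau(k)=k$.

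Conversely, assume the conditions and let $1\le k\le q$. Since
$\tau(k)\le k$, we have $\pi_k\in W_k$. By (1), any chip smaller than $\pi_k$
is $\pi_l$ for some $l>0$. If $l>k$, then $l\notin R(\pi)$, so $\tau(l)=l>k$
and $\pi_l\notin W_k$. Hence every chip of $W_k$ smaller than $\pi_k$ is one
of $\pi_1,\dots,\pi_{k-1}$, which gives \eqref{eq:left}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, the condition $\pil\in S_q$ is necessary.
When it holds, $w\mapsto\tau|_{R(\pi)}$ is a bijection from the arrangements
that topple to $\pi$ onto the inward permutations of $R(\pi)$. The identity
is inward, so $\pi$ is $p$-resultant. The set $R(\pi)$ has $i$ positive and
$j$ negative elements, so Lemma~\ref{lem:count} gives $B_{i,j}$ arrangements,
and hence $B_{i,j}/2$ configurations. When $\pi$ is the identity, $i=q$ and
$j=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
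By reflection we may assume that $r\le q$, so that $r=\pi_k$ for some $k>0$.
As $\sigma$ varies, $\sigma^{(r,p)}$ runs once through the configurations
with chip $r$ on site $p$, and each of these has exactly one arrangement with
$w_1=r$. So $N_\pi(r,p)$ counts the permutations $\tau$ in
Theorem~\ref{thm:structure}(2) with $\tau(k)=1$. If $k\notin R(\pi)$ there
are none, because then $\tau(k)=k\ne1$. Otherwise, $r$ is the $s$th smallest
left-to-right maximum of $\pil$ for some $s$. Then $k$ is the $s$th smallest
positive element of $R(\pi)$ and $1$ is the smallest, so
Lemma~\ref{lem:count-marked} applies. When $\pi$ is the identity, $i=q$,
$j=p$ and $s=r$.
\end{proof}

\begin{example}
Let $n=4$ and $p=2$. The three left passes on $(5,(2,3),1,4)$, shown on the
sites $0,\dots,5$, are
\[
(\_,5,(2,3),1,4,\_)\to(2,\_,5,(1,3),4,\_)\to(2,1,\_,5,(3,4),\_)
\to(2,1,3,\_,5,4).
\]
Thus $\pil=213$, $\pir=54$ and $R(\pi)=\{-1,1,3\}$. In any arrangement with
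this outcome, $w_{-2}=5$ and $w_2=1$. The chips $2,3,4$ fill the other places
subject only to $w_3\ne2$. This gives $B_{2,1}=4$ arrangements, and the two
configurations $(5,(2,3),1,4)$ and $(5,(2,4),1,3)$.
\end{example}

\begin{remark}
For $p=1$, rule \eqref{eq:left} is one pass of bubble sort applied to $w$.
Since $B_{i,1}=2^i$, we recover the known fact \cite{BCF} that a permutation
which ends with its maximum and has $i+1$ left-to-right maxima has $2^i$
preimages under such a pass.
\end{remark}

\section{Toppleable configurations and permutations}
\label{sec:toppleable}

When $\pi$ is the identity we have $R(\pi)=I$, so
Theorem~\ref{thm:structure} says that $C(w)$ is $p$-toppleable exactly when
$\tau$ is inward. It remains to express this in terms of sites.

\begin{proof}[Proof of Theorem~\ref{thm:toppleable}]
A chip $c\le q$ is $\pi_c$, and $\tau(c)\le c$ says that
$C^{-1}(c)\le p+c-1$. A chip $c>q$ is $\pi_{-k}$ with $k=n+2-c$, and
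$\tau(-k)\ge-k$ says that $C^{-1}(c)\ge p+c-n-1$. In each case the other
inequality of \eqref{eq:config} is automatic, since $1\le C^{-1}(c)\le n$.
This proves the first statement.

In $\sigma^{(r,p)}$, the extra chip always satisfies \eqref{eq:config}. The
entry $c$ of $\sigma$ lies on site $\sigma^{-1}_c$, and has label $c$ if
$c<r$ and label $c+1$ if $c\ge r$. So $\sigma\in\mathcal T_n^{(r,p)}$ if and
only if
\begin{equation}
\label{eq:fixed-r}
\begin{aligned}
p+c-n-1&\le\sigma^{-1}_c\le p+c-1&&\text{for }c<r,\\
p+c-n&\le\sigma^{-1}_c\le p+c&&\text{for }c\ge r.
\end{aligned}
\end{equation}
Imposing this for every $r$ gives \eqref{eq:perm}. For $r=q$, the conditions
\eqref{eq:fixed-r} and \eqref{eq:perm} differ only in the lower bounds for
$c<q$ and the upper bounds for $c\ge q$, all of which are automatic. The
permutations satisfying \eqref{eq:perm} therefore form the set
$\mathcal T_n^{(q,p)}$. By Theorem~\ref{thm:marked}, its size is
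$\Delta^{q-1}B_{0,p}=C_{n-p,p}$.
\end{proof}

\end{document}
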